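\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pw}{\omega}
\newcommand{\pv}{\upsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\hub}{hub}
\DeclareMathOperator{\ctr}{ctr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Fast and energy-efficient delivery of many packages\\ by heterogeneous agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fleet of $k$ mobile agents has to move $m$ packages, each from its own source to its own target, in an undirected graph with $n$ nodes and edge lengths. Every agent has its own starting node, \emph{velocity}, \emph{weight} (energy spent per unit of distance) and \emph{capacity}. Packages may change hands any number of times.

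We give what are, to our knowledge, the first approximation algorithms for this problem in its full generality. Let $N=n+k+m$. If some schedule delivers all packages by time $T$ with energy $E$, we find one that exceeds both bounds by a factor of at most $\bigO(\log^2 N\log\log N)$. The same ratio follows for every convex combination of time and energy. For the weighted sum of the delivery times we obtain the ratio $\bigO(\log N\log\log N)$. These ratios do not depend on the velocities, weights, capacities or edge lengths. The best published ratio for the delivery time was $\bigO(\log^3 n)$, and it requires all agents to have the same velocity and capacity.
\end{abstract}

\section{Introduction}

A parcel is rarely moved by a single vehicle. A drone takes it to a nearby depot, a truck takes it to another city along with many others, and a further small vehicle completes the trip. These vehicles differ in speed, in running cost and in how much they can carry. Their operator wants the parcels to arrive early and the total cost to be low.

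B\"artschi, Graf and Mihal\'ak~\cite{BGM} studied this trade-off for a single package. In that case the earliest delivery time can be computed exactly, and one well-chosen agent comes within a factor $3$ of the best combination of time and energy. Both facts fail for many packages. Minimizing the delivery time is NP-hard for two packages~\cite{CEP}, and forbidding handovers can cost a polynomial factor even if the agents are identical~\cite{GNR}. In this paper we show that polylogarithmic guarantees are nevertheless possible, for arbitrary fleets and for time and energy at once.

\paragraph{Our model.}
Let $G=(V,E(G))$ be a connected undirected graph with $n$ nodes and positive edge lengths. Edges are continuous, and $d(x,y)$ denotes the distance between two points of $G$. Agent $i\in\{1,\dots,k\}$ starts on a node $p_i$ at time $0$. It moves with speed at most $\pv_i$, where $0<\pv_i<\infty$, spends $\pw_i\ge0$ units of energy per unit of distance, and holds at most $\kappa_i\ge1$ packages at a time. Unbounded capacity corresponds to $\kappa_i=m$.

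Package $j\in\{1,\dots,m\}$ lies on a node $s_j$ and has to reach a node $t_j\ne s_j$. Agents can pick up and drop packages at any point of $G$, also inside edges, and this takes no time. In a given schedule, $\T_j$ is the time at which package $j$ is delivered, $\T=\max_j\T_j$ is the \emph{delivery time}, and $\E$ is the total energy spent. For $m=1$ this is the model of~\cite{BGM}, with finite velocities. We consider three tasks:
\begin{description}
\setlength{\itemsep}{0ex}
\item[(i)] Given $T$ and $E$, find a schedule with $\T\le T$ and $\E\le E$.
\item[(ii)] Minimize $\epsilon\cdot\T+(1-\epsilon)\cdot\E$ for a given $\epsilon\in(0,1]$.
\item[(iii)] Minimize $\sum_j a_j\T_j$ for given \emph{priorities} $a_j\ge0$.
\end{description}

\paragraph{Our contribution.}
Throughout the paper, let
\[
N=n+k+m\qquad\text{and}\qquad \alpha=\log N\cdot\log\log N .
\]
We solve (i) with both bounds relaxed by a factor $\bigO(\alpha\log N)$, and we approximate (ii) within the same factor (Theorem~\ref{thm:main}). We approximate (iii) within $\bigO(\alpha)$ (Theorem~\ref{thm:sum}). We also compute a single schedule that is within $\bigO(\alpha\log N)$ of the optimum for every monotone symmetric norm of the delivery times (Theorem~\ref{thm:norms}). The algorithms are randomized. They run in expected polynomial time, and their guarantees always hold.

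The difficulty is that the agents have no natural ranking. A fast agent may be too small or too expensive to replace a slow one. The right carrier for a package therefore changes with its distance from its source and its target.

Our relaxation, in Section~\ref{sec:lp}, only records who carries a package at each distance scale. It ignores how the package gets from one carrier to the next. In Section~\ref{sec:schedule} we show that these handovers can be restored with a constant number of short trips each time an agent stops. The main idea is that packages which lie together may exchange their next carriers, so the handovers between two scales can be made to form a forest. This delivers a constant fraction of the packages at a loss of $\bigO(\alpha)$ in time and energy (Theorem~\ref{thm:wave}). Section~\ref{sec:objectives} derives all our results from that theorem. Section~\ref{sec:preliminaries} collects the geometric tools, and one technical proof is given in the appendix.

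\paragraph{Comparison to related work.}
For one package, see~\cite{BGM,CEP}. Energy-efficient delivery of many packages, without regard to time, was introduced in~\cite{STACS}. For unit capacities, that paper gives a ratio proportional to $\max\pw_i/\min\pw_i$. Bil\`o et al.~\cite{Bilo} made the ratio polylogarithmic, and Erlebach, Luo and Zhang~\cite{ELZ} made it constant.

For vehicles of different speeds, G{\o}rtz, Molinaro, Nagarajan and Ravi~\cite{GMNR} approximate the makespan within a constant factor; see Li~\cite{Li} for better constants. There, all vehicles and all goods start at one depot.

If the agents differ only in their starting nodes, minimizing $\T$ is the preemptive multi-vehicle dial-a-ride problem. The work closest to ours is by G{\o}rtz, Nagarajan and Ravi~\cite{GNR}, who approximate it within $\bigO(\log^3n)$, and within $\bigO(\log n)$ for unbounded capacity. When $k$ and $m$ are polynomial in $n$, Theorem~\ref{thm:main} improves their first bound. It does so while allowing individual velocities and capacities and while controlling the energy. For a single vehicle, the ratio $\bigO(\log n)$ is known~\cite{CR,FRT}. G{\o}rtz~\cite{Gortz} showed that this case is hard to approximate within $\log^{1/4-\varepsilon}n$ unless $\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{\mathrm{polylog}\,n})$, so a constant ratio is not to be expected.

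Several of our tools come from other areas. Skipping scales on which balls do not grow is an idea from scale-free routing~\cite{AGM,KRX}. Our meeting points use correlated sampling~\cite{KT} in the form of exponential shifts~\cite{MPX}, with a telescoping sum as in~\cite{FRT}. Orienting the support of a transportation problem goes back to~\cite{LST}, and doubling the time horizon to~\cite{latency}.

\section{Preliminaries}
\label{sec:preliminaries}

A \emph{scale} is an integer $r$, which stands for the distance $4^r$. For a point $x$ of $G$, let $B(x,\rho)$ be the set of \emph{nodes} within distance $\rho$ of $x$. We write $\log$ for the logarithm to base~$2$.

\paragraph{Busy scales and hubs.}
For a node $e$, let
\[
f(e,r)=\bigl\lfloor\log|B(e,4^r)|\bigr\rfloor .
\]
Scale $r$ is \emph{busy} at $e$ if $f(e,r)<f(e,r+3)$, and \emph{quiet} otherwise. At most $3\log n$ scales are busy at $e$. During quiet scales, a package will simply wait at a node that we now define.

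For an integer $0\le\ell\le\log n$, let $R_\ell(v)$ be the least radius with $|B(v,R_\ell(v))|\ge2^\ell$, and let $B_\ell(v)=B(v,R_\ell(v))$. Order the nodes by $R_\ell$, breaking ties by index. If $r$ is quiet at $e$ and $\ell=f(e,r)$, then $\hub(e,r)$ is the first node $v$ in this order for which $B_\ell(v)$ meets $B_\ell(e)$.

\begin{lemma}
\label{lem:hub}
Let scale $r$ be quiet at $e$.
\begin{enumerate}
\setlength{\itemsep}{0ex}
\item[(a)] We have $d(e,\hub(e,r))\le2\cdot4^r$. If all lower scales are quiet at $e$ as well, then $\hub(e,r)=e$.
\item[(b)] If $r+1$ is quiet at $e$, then $\hub(e,r+1)=\hub(e,r)$.
\item[(c)] If $r$ is quiet at $e'$ and $d(e,e')\le40\cdot4^r$, then $\hub(e',r)=\hub(e,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=f(e,r)$ and $v=\hub(e,r)$. The node $e$ is itself a candidate for $v$, so $R_\ell(v)\le R_\ell(e)\le4^r$. Hence $d(e,v)\le2\cdot4^r$ and $B_\ell(v)\subseteq B(e,3\cdot4^r)$. The value $f(e,\cdot)$ does not change from a quiet scale to the next scale, which gives (b). If all lower scales are quiet, it also gives $\ell=0$, and then $v=e$. This proves (a).

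For (c), the inclusion $B(e',4^r)\subseteq B(e,4^{r+3})$ shows that $f(e',r)\le f(e,r+3)=\ell$. By symmetry, $f(e',r)=\ell$. Both $B_\ell(v)$ and $B_\ell(e')$ lie in $B(e',4^{r+3})$, which has fewer than $2^{\ell+1}$ nodes, so they meet. Thus $\hub(e',r)$ does not come after $v$ in the order. By symmetry, the two hubs are equal.
\end{proof}

\paragraph{Meeting points.}
For a point $x$, let
\[
Z(x,r)=\sum_{v\in V}\exp\bigl(-d(x,v)/4^{r+3}\bigr)
\qquad\text{and}\qquad
g(x,r)=\ln Z(x,r+1)-\ln Z(x,r)\ \ge0 .
\]
Draw an independent exponential variable $\xi_v$ of mean $1$ for every node $v$. The \emph{center} $\ctr(z,r)$ of a node $z$ at scale $r$ is the node $v$ that minimizes $\xi_v\cdot\exp(d(z,v)/4^{r+3})$. We call this center \emph{close} if its distance from $z$ is at most $200\,(1+g(z,r))\,4^r$.

\begin{lemma}
\label{lem:center}
The following hold.
\begin{enumerate}
\setlength{\itemsep}{0ex}
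\item[(a)] Every node $z$ has $g(z,r)\le\ln n$. If $d(x,y)\le32\cdot4^r$, then $|g(x,r)-g(y,r)|\le1$.
\item[(b)] If $x$ is within distance $4^{r_0}$ of a node, then $\sum_{r\ge r_0}g(x,r)\le\ln n+1$.
\item[(c)] If two nodes satisfy $d(z,z')\le24\cdot4^r$, then with probability at least $1/3$ their centers at scale $r$ are equal and both close.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $Z\le n$, and $Z\ge1$ at nodes. Moreover, $|\ln Z(x,r)-\ln Z(y,r)|\le d(x,y)/4^{r+3}$. These facts give (a). They also give (b), since the sum telescopes.

For (c), let $\sigma=4^{r+3}$, $w_v=\exp(-d(z,v)/\sigma)$ and $w'_v=\exp(-d(z',v)/\sigma)$. The variable $\xi_v/w_v$ is exponential with rate $w_v$, so $\ctr(z,r)=v$ with probability $w_v/Z(z,r)$. Therefore
\[
\mathbb{E}\Bigl[\exp\Bigl(\frac{3\,d(z,\ctr(z,r))}{4\sigma}\Bigr)\Bigr]=\frac{Z(z,r+1)}{Z(z,r)}=\exp(g(z,r)).
\]
By Markov's inequality, the distance to the center exceeds $\frac43\sigma\,(g(z,r)+2)$ with probability at most $\exp(-2)$. If it does not, the center is close. The same holds for $z'$.

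A node $v$ is the center of both $z$ and $z'$ if $\xi_v/\min\{w_v,w'_v\}<\xi_u/\max\{w_u,w'_u\}$ for all $u\ne v$. The centers thus agree with probability at least
\[
\frac{\sum_v\min\{w_v,w'_v\}}{\sum_v\max\{w_v,w'_v\}}\ \ge\ \exp(-d(z,z')/\sigma)\ \ge\ \exp(-3/8).
\]
Finally, $\exp(-3/8)-2\exp(-2)>0.4$.
\end{proof}

We treat $g$ and the $\xi_v$ as exact numbers. The estimates leave enough slack to round them to polynomially many bits.

\section{Planning the tours of the agents}
\label{sec:lp}

In this section and the next, we fix bounds $T>0$ and $E\ge 0$ and a set $J$ of packages with priorities $a_j$. For $J'\subseteq J$ we write $a(J')=\sum_{j\in J'}a_j$. We call $J^*\subseteq J$ \emph{deliverable} if some schedule with energy at most $E$ delivers all packages of $J^*$ by time $T$.

\paragraph{Requests.}
The \emph{top scale} $r_j$ of package $j$ is defined by $4^{r_j}\le d(s_j,t_j)<4^{r_j+1}$. The package has two \emph{sides}, $+$ and $-$, with endpoints $e_j^+=s_j$ and $e_j^-=t_j$. It makes the following \emph{requests}, each of which has a location, a scale and a type.
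\begin{itemize}
\setlength{\itemsep}{0ex}
\item For each side $\pm$ and each scale $r<r_j$ that is busy at $e_j^\pm$, it makes a \emph{local} request with location $e_j^\pm$, scale $r$ and type $(\pm,\ell)$. Here $\ell=f(e_j^\pm,r+3)$ is called the \emph{level}.
\item It makes one request with location $s_j$, scale $r_j$ and type $\star$.
\end{itemize}
There are $\bigO(\log n)$ types. A package makes at most $6\log n+1$ requests, and at most one for each combination of type and scale.

\paragraph{Stops and tours.}
A \emph{stop} of agent $i$ consists of a node $z$, a scale $r$ and a nonempty set of at most $\kappa_i$ requests. These requests must all have scale $r$, have the same type, and be located within distance $4^r$ of $z$. The \emph{price} of the stop is $4^r$ if the type is local, and $(1+g(z,r))\,4^r$ if the type is $\star$.

A \emph{tour} $C$ of agent $i$ is a sequence of stops of one type with disjoint sets of requests. The stops may have different scales. We define $\cost(C)$ as the length of the shortest closed walk from $p_i$ that visits the stops in this order, plus the sum of their prices. Let $\Lambda_\tau=1$ for local types $\tau$, and $\Lambda_\star=\log N$. For a sufficiently large absolute constant $K$, let $\C_{i,\tau}$ be the set of tours of agent $i$ that have type $\tau$ and cost at most $K\Lambda_\tau\pv_iT$.

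\paragraph{A linear program.}
We use a variable $x_C\ge0$ for each tour $C$ in each $\C_{i,\tau}$, and a variable $0\le y_j\le1$ for each package. The program maximizes $\sum_{j\in J}a_jy_j$ subject to
\begin{align}
\sum_{C\ni q}x_C&\ \ge\ y_j/16&&\text{for every package $j$ and every request $q$ of $j$},\label{eq:cover}\\
\sum_{C\in\C_{i,\tau}}x_C&\ \le\ 1&&\text{for every agent $i$ and every type $\tau$},\label{eq:mass}\\
\sum_{i,\tau}\sum_{C\in\C_{i,\tau}}\pw_i\cost(C)\,x_C&\ \le\ KE\log N.\label{eq:energy}
\end{align}

\begin{lemma}
\label{lem:relax}
If $J^*$ is deliverable, then the linear program has a solution of value $a(J^*)$.
\end{lemma}

\begin{proof}
Take a schedule that shows $J^*$ to be deliverable, and end it at time $T$. Agent $i$ follows a walk of length $D_i\le\pv_iT$, and $\sum_i\pw_iD_i\le E$. We identify this walk with the interval $[0,D_i]$. Set $y_j=1$ for $j\in J^*$ and $y_j=0$ otherwise. From now on we consider only requests of packages in $J^*$. Write $\delta_r=4^{r-1}$.

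\emph{Who serves a request.}
Let $q$ be a request of package $j$ with scale $r$. The trajectory of $j$ is longer than $\delta_r$. We associate with $q$ the initial piece of length $\delta_r$ of this trajectory if $q$ is located at $s_j$, and the final piece of that length otherwise. The piece stays within distance $\delta_r$ of the location of $q$.

Call agent $i$ \emph{eligible} for scale $r$ if $\pv_iT\ge\delta_r/2$ and $D_i\ge\delta_r/(4k)$. The package is carried for a total time of at most $T$. So the agents that violate the first condition carry it over a total distance of at most $\delta_r/2$. Those that violate the second condition carry it over at most $\delta_r/4$.

For an eligible agent $i$, let $X_{i,q}\subseteq[0,D_i]$ be the part of its walk on which it carries $j$ along the piece of $q$. For other agents, let $X_{i,q}=\emptyset$. Writing $|\cdot|$ for length, we have
\begin{equation}
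\label{eq:piece}
\delta_r/4\ \le\ \sum_i|X_{i,q}|\ \le\ \delta_r .
\end{equation}

\emph{A random tour.}
Fix an agent $i$ and a type $\tau$. Let $U_r$ be the union of the sets $X_{i,q}$ over all requests $q$ of type $\tau$ and scale $r$. Independently for each $r$, choose \emph{checkpoints} in $U_r$ by a Poisson process of rate $1/\delta_r$.

At a checkpoint $u$ of scale $r$, consider the requests $q$ of type $\tau$ and scale $r$ with $u\in X_{i,q}$. They belong to distinct packages on board, so there are at most $\kappa_i$ of them. All are located within $\delta_r$ of $u$. They therefore form a stop, whose node $z$ is the location of any one of them. We order these stops along the walk, keep each request in only one stop, and discard empty stops. The cost of the resulting tour is at most
\[
Y=2D_i+\sum_{\text{checkpoints}}(2\delta_r+\text{price of the stop}).
\]
By eligibility and Lemma~\ref{lem:center}(a), each term of the sum is $\bigO(\Lambda_\tau\pv_iT)$. We claim that
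\begin{equation}
\label{eq:mean}
\mathbb{E}[Y]=\bigO(\Lambda_\tau D_i).
\end{equation}

First let $\tau=(\pm,\ell)$. Then $\mathbb{E}[Y]=2D_i+6\sum_r|U_r|$. If $u\in U_r$, then some node $e$ within $4^{r-1}$ of $u$ has $f(e,r)<f(e,r+3)=\ell$. It follows that
\[
|B(u,4^{r-1})|<2^\ell\le|B(u,4^{r+4})| .
\]
For a given $u$, at most five scales $r$ satisfy this. Hence $\sum_r|U_r|\le5D_i$.

Now let $\tau=\star$. By Lemma~\ref{lem:center}(a), the price at a checkpoint $u$ is at most $4\delta_r(2+g(u,r))$, so
\[
\mathbb{E}[Y]\le2D_i+10\sum_r|U_r|+4\sum_r\int_{U_r}g(u,r)\,du .
\]
Every $u\in U_r$ is within $4^r$ of a node. By Lemma~\ref{lem:center}(b), the last sum is therefore at most $(\ln n+1)D_i$. There are at most $m$ requests of type $\star$, and each contributes at most $\delta_r$ to $|U_r|$. So the scales with $\delta_r\le D_i/m$ contribute at most $D_i$ to $\sum_r|U_r|$. Any other scale with $U_r\neq\emptyset$ satisfies $D_i/m<\delta_r\le4kD_i$, and there are $\bigO(\log N)$ such scales. This proves~\eqref{eq:mean}.

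\emph{The solution.}
For $C\in\C_{i,\tau}$, let $x_C$ be the probability that the random tour equals $C$. Then~\eqref{eq:mass} holds. For large enough $K$, constraint~\eqref{eq:energy} follows from~\eqref{eq:mean}, because $\sum_\tau\Lambda_\tau=\bigO(\log N)$.

Let $q$ be a request of type $\tau$ and scale $r$. The set $X_{i,q}$ contains a checkpoint of scale $r$ with probability $1-\exp(-|X_{i,q}|/\delta_r)\ge|X_{i,q}|/(2\delta_r)$. Condition on the position of the first such checkpoint. The other checkpoints then form Poisson processes whose rates are nowhere larger than before. So the conditional mean of $Y$ is $\bigO(\Lambda_\tau\pv_iT)$. For large enough $K$, Markov's inequality shows that the tour lies in $\C_{i,\tau}$ with conditional probability at least $1/2$. Summing over the agents and using~\eqref{eq:piece}, we get
\[
\sum_{C\ni q}x_C\ \ge\ \sum_i\frac{|X_{i,q}|}{4\delta_r}\ \ge\ \frac1{16}.\qedhere
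\]
\end{proof}

The program has exponentially many variables. In the appendix we solve it approximately by a reduction to orienteering.

\begin{lemma}
\label{lem:solve}
There is an absolute constant $c\ge1$ with the following property. Relax the program by multiplying the cost limit of the tours by $12$, the right side of~\eqref{eq:mass} by $c$, and the right side of~\eqref{eq:energy} by $24c$. In polynomial time we can find a solution of the relaxed program whose value is at least the optimum of the original program minus $a(J)/100$.
\end{lemma}

\section{Turning tours into a schedule}
\label{sec:schedule}

Let $(x,y)$ be the solution from Lemma~\ref{lem:solve}, and let $H=\{j\in J:y_j\ge1/2\}$. Our goal is to deliver each package of $H$ with constant probability.

\paragraph{Drawing tours.}
Let $h=\lceil32c\ln(12\log n+2)\rceil=\bigO(\log\log N)$. For each agent and each type, we make $h$ independent draws. A draw yields the tour $C$ with probability $x_C/c$, and yields nothing with the remaining probability.

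A package of $H$ is \emph{covered} if each of its requests occurs in a drawn tour. By~\eqref{eq:cover}, a given request is missed with probability at most $\exp(-h/(32c))\le1/(12\log n+2)$. So each package of $H$ is covered with probability at least $1/2$. We \emph{book} each request of a covered package at one drawn stop that contains it.

\paragraph{Restoring the handovers.}
Fix one side and write $e_j$ for the endpoint of package $j$ on this side. We consider the drawn local stops of this side, together with all drawn $\star$-stops. For such a stop $b$, let $z_b$ be its node and $A_b$ the set of packages with a request booked at $b$. If $b$ has scale $r$, then
\begin{equation}
\label{eq:booked}
d(e_j,z_b)\le5\cdot4^r\qquad\text{for all } j\in A_b .
\end{equation}
The factor $5$ accounts for $\star$-stops on side $-$, where $d(s_j,t_j)<4\cdot4^r$.

The \emph{steps} of a covered package $j$ are the scale $r_j$ and the scales below $r_j$ that are busy at $e_j$. We would like to move $j$ from $e_j$ through one stop for each of its steps. Following the bookings would be too expensive, because the packages of one stop may be booked at many different stops of the next scale. We therefore replace each set $A_b$ by another set $L_b$ of the same size, the \emph{load} of $b$.

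\begin{lemma}
\label{lem:loads}
In polynomial time we can compute loads and \emph{trips} with the following properties.
\begin{enumerate}
\setlength{\itemsep}{0ex}
\item[(a)] For each step $r$ of a covered package $j$, exactly one stop of scale $r$ has $j$ in its load, and no other stops do. This stop is a $\star$-stop if and only if $r=r_j$.
\item[(b)] If $b$ has scale $r$, then $|L_b|=|A_b|$ and $d(e_j,z_b)\le10\cdot4^r$ for all $j\in L_b$.
\item[(c)] Each stop $b$ of scale $r$ owns at most five trips. Each of them carries a subset of $L_b$ to or from $z_b$, over a distance of at most $30\cdot4^r$.
\item[(d)] The trips that carry $j$ lead from $e_j$ through the stops of $j$ in order of increasing scale, and end at its $\star$-stop. Each of these trips is owned by the stop of $j$ at which it starts or ends.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the scales in increasing order. At scale $r$ we treat the local stops and the $\star$-stops separately, in the same way. Let $b$ range over the stops of scale $r$ of the kind under consideration, and let $b'$ range over the local stops of scale $r-1$. For a package $j\in A_b$ there are two cases. Either $r-1$ is a step of $j$, and then $j$ lies in exactly one load $L_{b'}$. Or $r-1$ is quiet at $e_j$.

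\emph{Packages from the previous scale.}
Start with the numbers $n_{b'b}=|L_{b'}\cap A_b|$. As long as the bipartite graph of positive entries contains a cycle, alternately add and subtract the same integer along the cycle so that one entry becomes $0$ and none becomes negative. This preserves all row and column sums and ends with a forest. Now split $L_{b'}\cap\bigcup_bA_b$ arbitrarily into groups of the new sizes $n_{b'b}$, and put the group for $b$ into $L_b$.

If the new value $n_{b'b}$ is positive, then $L_{b'}\cap A_b\ne\emptyset$. By induction and~\eqref{eq:booked},
\[
d(z_{b'},z_b)\le10\cdot4^{r-1}+5\cdot4^r=30\cdot4^{r-1}.
\]
Every package $j$ of the group thus has $d(e_j,z_b)\le10\cdot4^{r-1}+30\cdot4^{r-1}=10\cdot4^r$.

Each edge of the forest becomes a trip that carries its group from $z_{b'}$ to $z_b$. We root every tree of the forest and give each trip to the child endpoint of its edge. So each stop gets at most one trip from this forest. The group is a subset of both loads, so either endpoint is a valid owner.

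\emph{Packages from a hub.}
The packages $j\in A_b$ for which $r-1$ is quiet at $e_j$ are also put into $L_b$. This completes $L_b$, and (a) and (b) hold. By~\eqref{eq:booked}, the endpoints of these packages are within $40\cdot4^{r-1}$ of each other. By Lemma~\ref{lem:hub}, they all have the same $\hub(e_j,r-1)$, and it lies within $6\cdot4^r$ of $z_b$. The stop $b$ gets one trip that fetches them from there.

\emph{Packages to a hub.}
Let $b$ be local, and consider the packages $j\in L_b$ for which $r+1$ is not a step. For these, $r+1$ is quiet at $e_j$. By (b), their endpoints are within $5\cdot4^{r+1}$ of each other. By Lemma~\ref{lem:hub}, they all have the same $\hub(e_j,r+1)$, and it lies within $18\cdot4^r$ of $z_b$. The stop $b$ gets one trip that takes them there.

A stop belongs to at most three forests and has at most two hub trips, which proves (c). By Lemma~\ref{lem:hub}(a), the first trip of a package starts at $e_j$. By Lemma~\ref{lem:hub}(b), a package that is taken to a hub is later fetched from the same hub. This proves (d).
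\end{proof}

\paragraph{Ordering the stops.}
Different packages may have very different steps, so we cannot afford one round of tours per scale. We order the stops by level instead.

\begin{lemma}
\label{lem:levels}
Consider the local stops whose loads contain a package $j$, in order of increasing scale. Their levels are non-decreasing, and each level occurs at most seven times.
\end{lemma}

\begin{proof}
Such a stop of scale $r$ has level $f(e,r+3)$, where $e$ is the location of one of its requests. By Lemma~\ref{lem:loads}(b), $d(e,e_j)\le11\cdot4^r$. Let $e'$ be the corresponding node for a later stop, of scale $r'>r$. Then
\[
B(e,4^{r+3})\subseteq B(e_j,75\cdot4^r)\subseteq B(e_j,19\cdot4^{r'})\subseteq B(e',4^{r'+3}).
\]
So the levels are non-decreasing.

The bound on $d(e,e_j)$ also shows that the level $\ell$ of the stop satisfies $f(e_j,r)\le\ell\le f(e_j,r+4)$. For a given $\ell$, at most four scales have $f(e_j,r)<\ell\le f(e_j,r+4)$. In the remaining case we have $f(e_j,r)=\ell<f(e_j,r+3)$, since $r$ is busy at $e_j$. This holds for at most three scales.
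\end{proof}

\paragraph{The schedule.}
We compute loads and trips for both sides, and then draw the centers of Section~\ref{sec:preliminaries}. A covered package $j$ lies in the load of one $\star$-stop on side $+$ and of one $\star$-stop on side $-$. Let $z$ and $z'$ be the nodes of these stops. We call $j$ \emph{successful} if $\ctr(z,r_j)$ and $\ctr(z',r_j)$ are equal and both close. By Lemma~\ref{lem:loads}(b),
\[
d(z,z')\le(10+4+10)\cdot4^{r_j}.
\]
Lemma~\ref{lem:center}(c) now shows that each package of $H$ is successful with probability at least $\frac12\cdot\frac13=\frac16$. All other packages are removed from the loads and trips, and are never moved.

The following \emph{collection} takes every successful package from $e_j$ to its center. It consists of rounds, and a round begins when all agents have finished the previous one.
\begin{enumerate}
\item For $\ell=0,\dots,\lfloor\log n\rfloor$ in this order, there are seven rounds. In each of them, every agent walks its drawn tours of type $(\pm,\ell)$, where $\pm$ is the current side. At a stop $b$, it first makes the trips of $b$ that lead to $z_b$ and then those that lead away from $z_b$. On each trip it carries those packages for which this trip is the next one due. It walks the opposite direction empty.
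\item In one last round, every agent walks its drawn tours of type $\star$. At a stop $b$ of scale $r$, it makes the trips of $b$. If $\ctr(z_b,r)$ is close, it then takes the load there and returns.
\end{enumerate}
By Lemma~\ref{lem:loads}(b) and (c), no capacity is exceeded. By Lemma~\ref{lem:levels} and induction, the following holds after the $u$-th round of level $\ell$: package $j$ has passed all its stops of lower level and its first $u$ stops of level $\ell$, including the trips that these stops own. So every successful package reaches its center in the last round. In each round, an agent covers a distance of at most a constant times the total cost of the tours it walks.

Our schedule first runs the collection for side $+$. It then runs the collection for side $-$ \emph{backwards in time}. This is a valid schedule, since $G$ is undirected and every collection starts and ends with all agents on their starting nodes. The first half takes each successful package from $s_j$ to its center, and the second half takes it from that center to $t_j$.

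We call a schedule a \emph{wave} if every agent ends on its starting node and every package is either delivered or never moved. Waves can be run one after another.

\begin{theorem}
\label{thm:wave}
Given $J$, the priorities, $T$ and $E$, we can compute in expected polynomial time a wave of duration $\bigO(\alpha T)$ and energy $\bigO(\alpha E)$ with the following property. For every deliverable set $J^*\subseteq J$, the undelivered packages have total priority at most
\[
\tfrac{12}{13}\,a(J)+\tfrac16\,a(J\setminus J^*).
\]
\end{theorem}

\begin{proof}
The schedule above is a wave. It has $\bigO(\log n)$ rounds with local tours, each of duration $\bigO(hT)$. It also has two rounds with $\star$-tours, each of duration $\bigO(hT\log N)$. So its duration is $\bigO(\alpha T)$. Every drawn tour is walked at most seven times. By the relaxed form of~\eqref{eq:energy}, the expected energy is at most some $\bar E=\bigO(hE\log N)=\bigO(\alpha E)$.

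The delivered priority is at most $a(H)$, and its mean is at least $a(H)/6$. It is therefore at least $a(H)/12$ with probability at least $1/11$. The energy exceeds $22\bar E$ with probability at most $1/22$. We repeat the random choices until the delivered priority is at least $a(H)/12$ and the energy is at most $22\bar E$. In expectation, this takes at most $22$ attempts.

By Lemmas~\ref{lem:relax} and~\ref{lem:solve},
\[
a(J\setminus H)\le2\sum_{j\in J}a_j(1-y_j)\le2\,a(J\setminus J^*)+a(J)/50 .
\]
Hence the undelivered priority is at most $a(J)-a(H)/12\le\bigl(1-\frac{49}{600}\bigr)a(J)+\frac16a(J\setminus J^*)$. The claim follows from $\frac{49}{600}>\frac1{13}$.
\end{proof}

\section{Optimizing delivery time and energy consumption}
\label{sec:objectives}

Suppose we run $u$ waves with the same $T$ and $E$, each on the packages that are still undelivered. Subsets of deliverable sets are deliverable. By Theorem~\ref{thm:wave} and induction, the priority left at the end is at most
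\begin{equation}
\label{eq:repeat}
(12/13)^u\,a(J)+3\,a(J\setminus J^*)
\end{equation}
for every deliverable $J^*\subseteq J$. Let $T_0=\min_jd(s_j,t_j)/\max_i\pv_i$. No package can be delivered before time $T_0$.

\begin{theorem}
\label{thm:main}
Given $T$ and $E$, in expected polynomial time we can either find a schedule with
\[
\T=\bigO(\log^2N\log\log N)\cdot T\qquad\text{and}\qquad\E=\bigO(\log^2N\log\log N)\cdot E,
\]
or correctly report that no schedule has $\T\le T$ and $\E\le E$. For every $\epsilon\in(0,1]$, we can approximate the minimum of $\epsilon\cdot\T+(1-\epsilon)\cdot\E$ within $\bigO(\log^2N\log\log N)$ in expected polynomial time.
\end{theorem}

\begin{proof}
Give every package priority $1$, and run $u=\bigO(\log N)$ waves, where $(12/13)^um<1$. If the set of all packages is deliverable, then by~\eqref{eq:repeat} no package is left. This proves the first claim.

For the second claim, try the values $F=\epsilon T_0,\ 2\epsilon T_0,\ 4\epsilon T_0,\dots$ with $T=F/\epsilon$ and $E=F/(1-\epsilon)$. If $\epsilon=1$, set all weights and $E$ to $0$ instead. Stop at the first success. The first value of $F$ is at most the optimum, and every value above the optimum succeeds. So we stop after polynomially many attempts, with $F$ at most twice the optimum.
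\end{proof}

For the sum of the delivery times, it is enough that a constant fraction of the remaining packages arrives in each stage. This saves a logarithmic factor.

\begin{theorem}
\label{thm:sum}
The minimum of $\sum_ja_j\T_j$ can be approximated within $\bigO(\log N\log\log N)$ in expected polynomial time.
\end{theorem}

\begin{proof}
Set all weights and $E$ to $0$. Let $U\ge0$ be the least integer such that agent $1$ alone can deliver all packages within time $2^UT_0$, one by one and returning to $p_1$ after each. In \emph{stage} $u=0,\dots,U$ we run $18$ waves with $T=2^uT_0$. At the end of stage $U$, agent $1$ delivers whatever is left. There are polynomially many stages, and stage $u$ ends by time $\bigO(\alpha2^uT_0)$.

Let $W_u$ be the priority left after stage $u$, and let $W_{-1}=\sum_ja_j$. Take any schedule, with delivery times $\T_j^*$, and let $W_u^*$ be the total priority of the packages with $\T_j^*>2^uT_0$. Since $(12/13)^{18}<1/4$, the bound~\eqref{eq:repeat} gives $W_u\le W_{u-1}/4+3W_u^*$.

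Our objective value is $\bigO(\alpha T_0S)$, where $S=\sum_{u=0}^U2^uW_{u-1}$. The recurrence yields
\[
S\ \le\ W_{-1}+S/2+6\sum_{u\ge0}2^uW_u^* .
\]
We have $T_0W_{-1}\le\sum_ja_j\T_j^*$ and $T_0\sum_{u\geq 0}2^uW_u^*\le2\sum_ja_j\T_j^*$. Hence $T_0S=\bigO(\sum_ja_j\T_j^*)$.
\end{proof}

\begin{theorem}
\label{thm:norms}
In expected polynomial time we can find one schedule that is within $\bigO(\log^2N\log\log N)$ of the optimum for every monotone symmetric norm of $(\T_1,\dots,\T_m)$.
\end{theorem}

\begin{proof}
Use the stages of the previous proof with unit priorities and $\bigO(\log N)$ waves per stage. Choose enough waves to make the first term of~\eqref{eq:repeat} smaller than $1$. Then $W_u\le3W_u^*$ for every stage and every competing schedule.

Let $\theta_v$ be the $v$-th largest delivery time of the competitor, and let $u\ge0$ be minimal with $2^uT_0\ge\theta_v$. Then $W_u^*\le v-1$. So at most $3v-3$ of our packages arrive later than $\bigO(\alpha\log N)\cdot\theta_v$. Split our vector of delivery times into three vectors according to rank modulo $3$. After a permutation, each of them is dominated by $\bigO(\alpha\log N)$ times the competitor's vector. The triangle inequality completes the proof.
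\end{proof}

\section{Discussion}
\label{sec:discussion}

Our schedules drop packages only on nodes, and each package changes hands $\bigO(\log n)$ times. We compared them with schedules that have neither restriction. These restrictions therefore cost at most a polylogarithmic factor, for any fleet.

We do not claim that our ratios are tight. The factor $\log\log N$ comes from covering all requests of a package at once. The additional logarithm in Theorem~\ref{thm:main} comes from repeating waves until no package is left. It would be interesting to know whether the delivery time of a heterogeneous fleet can be approximated within $\bigO(\log N)$, and whether unit capacities allow a constant factor for time and energy simultaneously. Our method also does not cover battery limits: Lemma~\ref{lem:relax} uses the fact that an agent of short range is slow, which fails if its range is limited by a battery. Finally, we have not addressed the two single-package questions raised in~\cite{BGM}.

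\appendix
\section{Solving the linear program}

This appendix proves Lemma~\ref{lem:solve}. An instance of \emph{orienteering} consists of a finite metric with a root, nonnegative prizes on its points, and a length bound. The task is to find a path from the root that respects the bound and collects the largest total prize. Blum et al.~\cite{orient} give a polynomial-time algorithm that respects the bound and collects at least a $1/c_0$ fraction of the optimum, for an absolute constant $c_0$. We set $c=2c_0$.

\paragraph{Finding valuable tours.}
Fix an agent $i$, a type $\tau$ and a value $\pi_q\ge0$ for every request $q$. We write $\pi(\cdot)$ for the total value of the requests in a set, a stop or a tour. We claim that in polynomial time we can compute a list of tours with the following property. All listed tours cost at most $12K\Lambda_\tau\pv_iT$, and for every nonempty $C\in\C_{i,\tau}$ some listed tour $C'$ satisfies
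\begin{equation}
\label{eq:oracle}
\pi(C')\ge\pi(C)/c\qquad\text{and}\qquad\cost(C')\le24\cost(C).
\end{equation}

We first partition the requests of type $\tau$ into \emph{greedy stops}. In each step we take a stop of maximum value that uses only requests not taken before. To find it, we try every node and every scale that occurs among the requests, and select up to $\kappa_i$ admissible requests of the largest values.

Let $C\in\C_{i,\tau}$, and go through its stops $b$ in order. Among the greedy stops that share a request with $b$ and have not been chosen yet, choose the one that was created first, if there is any. At the end, let $Q_b$ be the set of requests of $b$ that lie in no chosen stop.

Suppose that $Q_b\ne\emptyset$. Then some greedy stop $b^*$ was chosen for $b$. Each request of $Q_b$ lies in an unchosen greedy stop that shares a request with $b$, and that stop was created after $b^*$. So all of $Q_b$ was available when $b^*$ was created, and $\pi(b^*)\ge\pi(Q_b)$. Summing over $b$ shows that the chosen stops have total value at least $\pi(C)/2$.

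The stop $b^*$ chosen for $b$ has the same scale $r$ as $b$, and its node is within $2\cdot4^r$ of the node of $b$. By Lemma~\ref{lem:center}(a), its price is at most twice the price of $b$. The chosen stops therefore form a tour of cost at most $6\cost(C)$.

Now represent each greedy stop by a new leaf, attached to its node by an edge whose length is half its price. The prize of the leaf is the value of the stop. The cost of a tour of greedy stops is then the length of the corresponding closed walk from $p_i$.

Let $\beta$ range over the numbers $K\Lambda_\tau\pv_iT/2^u$, for $u=0,1,\dots$, that are at least the smallest price of any stop. There are polynomially many of them. For each $\beta$, run the orienteering algorithm with root $p_i$ and length bound $6\beta$. Close the resulting path to a tour of cost at most $12\beta$, and list this tour. The value $\beta$ with $\beta/2<\cost(C)\le\beta$ gives~\eqref{eq:oracle}.

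\paragraph{Approximate separation.}
We now follow the method of~\cite{CV,JMS}. We may assume that $a(J)>0$. Let $P$ be the original program and $P'$ the relaxed one. Both duals have nonnegative variables $\pi_q$, $\mu_{i,\tau}$, $\lambda$ and $\nu_j$, and the constraints
\[
\nu_j+\tfrac1{16}\sum_{q\text{ of }j}\pi_q\ge a_j\quad\text{for all packages $j$},
\qquad
\pi(C)\le\mu_{i,\tau}+\lambda\,\pw_i\cost(C)\quad\text{for all allowed tours $C$}.
\]
The dual of $P$ minimizes $\sum\mu_{i,\tau}+\lambda KE\log N+\sum\nu_j$. The dual of $P'$ minimizes $c\sum\mu_{i,\tau}+24c\,\lambda KE\log N+\sum\nu_j$.

For each multiple $\zeta$ of $a(J)/100$ in $[0,a(J)]$, we run the ellipsoid method on the dual of $P'$, with the added constraint that the objective is at most $\zeta$. At a query point we check the polynomially many explicit constraints, and the constraints of the tours listed above for each $i$ and $\tau$.

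Suppose that none of these is violated. By~\eqref{eq:oracle}, the point $(\pi,\,c\mu,\,24c\lambda,\,\nu)$ is then feasible for the dual of $P$ and has value at most $\zeta$. This is impossible if $\zeta$ is smaller than the optimum of $P$. For such $\zeta$, the method therefore ends with polynomially many tours whose constraints already make the system infeasible. By duality, $P'$ restricted to these tours has value greater than $\zeta$.

Finally, we solve $P'$ restricted to all tours generated in all runs. Its value is at least the optimum of $P$ minus $a(J)/100$. This proves Lemma~\ref{lem:solve}.\qed

\end{document}
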